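\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Lattices in groups with an independence property]{Towers and covolumes of lattices in groups of tree automorphisms with an independence property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
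Let $G$ be a closed, cocompact, unimodular group of automorphisms of a locally finite tree without leaves, satisfying an independence property $IP_k$. We show that finitely many linear equations decide whether $G$ contains an infinite tower of uniform lattices, and determine the set of uniform covolumes up to constant factors. If there is a tower, then every positive real number is the covolume of a non-uniform lattice. If there is none, then the uniform lattices satisfy the conclusions of the Kazhdan--Margulis and Wang theorems, although non-uniform lattices of every covolume may still exist.
\end{abstract}

\maketitle

\section{Introduction}

Among the first questions asked about the lattices of a locally compact group are whether non-uniform lattices exist, which numbers occur as covolumes, and whether there is a \emph{tower}, that is, an infinite strictly ascending chain of lattices. For simple Lie groups the theorems of Kazhdan--Margulis and Wang restrict the answers severely. Farb, Hruska and Thomas \cite[\S6]{FHT} pose all three questions for automorphism groups of locally finite complexes, where other behaviour is possible.

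This article treats the questions for groups acting on trees that are defined by local conditions of arbitrary finite range. Answers have previously been obtained for:
\begin{itemize}
\item rank one groups over local fields, where every lattice is uniform in characteristic zero \cite{Tamagawa}, while $SL_2(\FF_q((t)))$ has non-uniform lattices but a positive least covolume \cite{Lubotzky};
\item the full automorphism group of a regular tree, which has towers \cite{BK} and non-uniform lattices of every covolume \cite{BL};
\item full automorphism groups of other uniform trees, where Carbone \cite{Carbone} proved the conjecture of Bass and Lubotzky on the existence of non-uniform lattices, and towers and covolumes are studied in \cite{CR,Rosenberg}; and
\item full automorphism groups of right-angled buildings and of certain Davis complexes \cite{Thomas1,Thomas2}.
\end{itemize}

For a proper closed subgroup $G$ of the automorphism group of a tree much less is known. If $G$ is cocompact and unimodular then it has a uniform lattice \cite{BK}. However, the constructions of towers and of non-uniform lattices control only the indices in a graph of groups, so the resulting lattices need not lie in $G$.

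We consider closed cocompact unimodular groups with one of the independence properties $IP_k$ of \cite{BEW}. They include the unimodular groups with Tits' Property $P$ \cite{Tits}, such as the universal groups of Burger and Mozes \cite{BM}. They also include every cocompact unimodular group that is the full automorphism group of a locally finite graph quasi-isometric to a tree, provided that it acts faithfully on the ends.

To such a group we attach a finite set $\Pi(G)$ of \emph{flexible} primes, computed by linear programming from the action on balls of radius $k$. Theorem~\ref{thm:uniform} shows that, up to constant factors, the uniform covolumes are the positive elements of $\ZZ[1/p: p\in\Pi(G)]$. It also shows that there is a tower of uniform lattices exactly when $\Pi(G)\neq\emptyset$, and that otherwise there are only finitely many conjugacy classes of uniform lattices of bounded covolume. This settles the question of uniform towers for the whole class.

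By Theorem~\ref{thm:nonuniform}, every positive real number is a non-uniform covolume as soon as $G$ has a flexible prime or a single residually finite non-uniform lattice. This contains Carbone's theorem and extends it to all non-discrete Burger--Mozes groups. One might expect non-uniform lattices to exist only when $\Pi(G)\ne\emptyset$, but this is false. We construct a group whose uniform covolumes form a discrete set and whose non-uniform covolumes fill $(0,\infty)$. For groups with Property $P$ there are exactly three possibilities (Theorem~\ref{thm:three}). We do not obtain a finite test for the existence of non-uniform lattices when $\Pi(G)=\emptyset$.

Section~\ref{sec:prelim} fixes the hypotheses and recalls the results that we use. Section~\ref{sec:orbi} describes the discrete subgroups of $G$ in terms of pieces that can be cut apart and glued again. Flexible primes are defined in Section~\ref{sec:flexible} and computed for several families in Section~\ref{sec:examples}. Uniform lattices are treated in Section~\ref{sec:uniform} and non-uniform lattices in Section~\ref{sec:nonuniform}.

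Assembling a graph from local models by solving gluing equations is a method used for Leighton's theorem by Woodhouse \cite{Woodhouse} and by Shepherd, Gardam and Woodhouse \cite{SGW}. Here the models also carry actions of finite groups; a related formalism appears in \cite{LLMW}. Our towers use the periodic sequences of Bass and Kulkarni \cite[\S7]{BK}. Recent work of Shepherd \cite{Shepherd} shows, for a different question, that lattices in groups with Property $P$ need not behave like those in the full automorphism group.

\section{Preliminaries}\label{sec:prelim}

Graphs and graphs of groups are as in \cite{Serre}. An edge $e$ has origin $o(e)$, terminus $t(e)$ and inverse $\bar e$, and $E(v)$ is the set of edges with origin $v$. Throughout, $\tree$ is a locally finite tree, not a line, in which every vertex has valency at least two. An integer $k\geq1$ is fixed. We write $B(v,r)$ for the ball of radius $r$ about $v$, and put
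\[B(v)=B(v,k),\qquad B(e)=B(o(e))\cap B(t(e)).\]
When $k=1$ the set $B(e)$ is just the edge $e$.

\subsection{Independence properties}

The \emph{$k$-closure} $G^{(k)}$ of $G\leq\Aut(\tree)$ consists of the automorphisms whose restriction to each ball $B(v)$ is the restriction of some element of $G$. The groups $G^{(k)}$ are closed, they decrease to $\overline G$, and $(G^{(k)})^{(k)}=G^{(k)}$ \cite[\S3]{BEW}. The group $G$ has \emph{Property $IP_k$} if, whenever $g\in G$ fixes $B(e)$ pointwise, the automorphism equal to $g$ on one side of $e$ and to the identity on the other lies in $G$. For closed groups, $IP_1$ is equivalent to Tits' Property $P$.

\begin{theorem}[{\cite[\S5]{BEW}}]\label{thm:BEW}
A closed subgroup $G\leq\Aut(\tree)$ has Property $IP_k$ if and only if $G=G^{(k)}$.
\end{theorem}

From Section~\ref{sec:orbi} onwards we assume:
\begin{equation}\tag{H}\label{H}
\begin{gathered}
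G=G^{(k)}\text{ is unimodular, and acts on $\tree$ without inversions}\\
\text{and with finitely many orbits.}
\end{gathered}
\end{equation}
Inversions can be removed by subdividing the edges, which turns $IP_k$ into $IP_{2k}$ and preserves $IP_1$. The next observation gives a geometric source of such groups. It applies to combinatorial automorphism groups of complexes through the barycentric subdivision, with vertices coloured by dimension.

\begin{proposition}\label{prop:quasitree}
Let $X$ be a connected, locally finite, vertex-coloured graph that is quasi-isometric to a tree and has at least three ends. Suppose that $G=\Aut(X)$ is unimodular, has finitely many orbits, and acts faithfully on the ends of $X$. Then $G$ is isomorphic, as a topological group, to a group satisfying \eqref{H} for some $\tree$ and $k$.
\end{proposition}
\begin{proof}
A compactly generated totally disconnected locally compact group that is quasi-isometric to a tree is the fundamental group of a finite graph of compact open subgroups \cite{KM}. Let $\tree$ be the minimal invariant subtree of the Bass--Serre tree. Its ends are equivariantly identified with those of $X$, so $G$ embeds as a closed subgroup of $\Aut(\tree)$.

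Assign equivariantly to each vertex $x$ of $X$ a finite non-empty set $\lambda(x)$ of vertices of $\tree$. There is an integer $c\geq1$ such that $\lambda(x)\cup\lambda(x')$ has diameter at most $c$ for adjacent $x,x'$, and such that any element of $G$ fixing the $c$-neighbourhood of $\lambda(x)$ fixes $x$. Take $k=2c$ and let $g\in G$ fix $B(e)$. Let $X_e$ be the set of $x$ for which $\lambda(x)$ lies on a given side of $e$. Then $g$ preserves $X_e$ and fixes both ends of every edge leaving it. So the map $g_1$ equal to $g$ on $X_e$ and to the identity elsewhere lies in $G$. An automorphism of $\tree$ is determined by its action on the ends, so $g_1$ acts on $\tree$ as $g$ on the given side of $e$ and trivially on the other. Now apply Theorem~\ref{thm:BEW}.
\end{proof}

\subsection{Covolumes}

The \emph{type} of a vertex or edge is its $G$-orbit. For an edge type $f$, let $i(f)$ be the number of edges of type $f$ leaving a vertex of type $o(f)$. By \cite[\S3]{BK}, a closed group $G$ without inversions is unimodular if and only if there are positive numbers $m_a$, indexed by the vertex types, such that
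\begin{equation}\label{eq:unimod}
i(f)\,m_{o(f)}=i(\bar f)\,m_{t(f)}\quad\text{for every edge type }f.
\end{equation}
We take $m_a=1/\mu(G_v)$ for $v$ of type $a$, and normalise the Haar measure $\mu$ by $\sum_a m_a=1$. The $m_a$ are then rational.

A subgroup $\Gamma\leq G$ is discrete when its vertex stabilisers are finite, and in that case Serre's formula (see \cite{BL}) gives its covolume as
\[\mu(\Gamma\backslash G)=\sum_{v\in\Gamma\backslash V(\tree)}\frac1{|\Gamma_v|}.\]
It is a \emph{lattice} if the sum converges, and a \emph{uniform} lattice if the sum has finitely many terms. Thus a lattice is non-uniform exactly when the orders $|\Gamma_v|$ are unbounded.

Let $L_v$ and $L_e$ be the finite groups induced by $G_v$ on $B(v)$ and by $G_e$ on $B(e)$. Let $\ell$ be the least common multiple of the orders $|L_v|$.

\section{Orbigraphs modelled on a group of automorphisms}\label{sec:orbi}

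\begin{definition}
A \emph{piece} consists of a vertex $v$ of $\tree$, a finite group $F$ and a homomorphism $F\to L_v$, not necessarily injective. Its \emph{ports} are chosen representatives of the $F$-orbits on $E(v)$. The group of the port $e$ is its stabiliser $F_e$.

A \emph{gluing} from a port $e$ with group $F_e$ to a port $e'$ with group $F'_{e'}$ is an isomorphism $\iota\colon F_e\to F'_{e'}$ together with an $\iota$-equivariant map $\theta\colon B(e)\to B(e')$ that sends $e$ to $\overline{e'}$ and is the restriction of an element of $G$.

An \emph{orbigraph} $\Y$ is a family of pieces $(v_y,F_y)$ whose ports are partitioned into pairs, called \emph{edges}, with a gluing for each pair. Its volume is $\vol(\Y)=\sum_y1/|F_y|$.
\end{definition}

The two ports of an edge have types $f$ and $\bar f$ for some $f$, and we call the pair $\{f,\bar f\}$ the type of the edge. Note that $f\ne\bar f$, since there are no inversions.

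A \emph{null family} in $\Y$ is a family of normal subgroups $N_y\trianglelefteq F_y$ that act trivially on $B(v_y)$ and are carried to one another by all the isomorphisms $\iota$. We call $\Y$ \emph{faithful} if its only null family is trivial. For instance, a connected orbigraph in which some edge has trivial group is faithful.

Forgetting the balls leaves a graph of finite groups. The next result is where the hypothesis $G=G^{(k)}$ is used.

\begin{proposition}\label{prop:develop}
Let $\Y$ be a connected orbigraph, with fundamental group $\pi$ and Bass--Serre tree $S$. There are a homomorphism $\delta\colon\pi\to G$ and a $\delta$-equivariant isomorphism $S\to\tree$, under which the action of each $F_y$ on the ball about its vertex is a $G$-translate of the given action on $B(v_y)$. The kernel of $\delta$ is finite, and is trivial if $\Y$ is faithful. The group $\delta(\pi)$ is discrete, of covolume $|\ker\delta|\vol(\Y)$.

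The construction determines $\delta(\pi)$ up to conjugacy in $G$, and every discrete subgroup of $G$ arises from a faithful connected orbigraph.
\end{proposition}
\begin{proof}
Attach to each vertex $s=gF_y$ of $S$ the finite tree $P_s=gF_y\times_{F_y}B(v_y)$. It is identified with $B(v_y)$ up to an element of $L_{v_y}$. A \emph{chart} of $P_s$ is such an identification followed by an element of $G$. The group $\pi$ permutes the trees $P_s$ and their charts. The edges of $S$ at $s$ correspond to the edges at the centre of $P_s$. Since each $\theta$ is $\iota$-equivariant, the gluings extend to a $\pi$-invariant family of partial isomorphisms from $P_s$ to $P_{s'}$, one for each edge $(s,s')$ of $S$.

Choose a chart at one vertex of $S$ and work outwards. In charts each gluing is the restriction of an element of $G$. So, given a chart $\phi_s$, there is a chart $\phi_{s'}$ at the next vertex that agrees with $\phi_s$ across the gluing. Let $\phi(s)$ be the centre of the image of $\phi_s$. The map $\phi\colon S\to\tree$ is locally bijective, and hence is an isomorphism. Put $\delta(\gamma)=\phi\gamma\phi^{-1}$.

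Fix $\gamma\in\pi$. For $v=\phi(s)$, the map $x_v=\phi_{\gamma s}\,\gamma\,\phi_s^{-1}$ on $B(v)$ is the restriction of an element of $G$. If $v$ and $w$ are adjacent then $x_v$ and $x_w$ agree on $B(v)\cap B(w)$. Let $u\in B(v)$. Then $u\in B(w)$ for every $w$ on the geodesic from $v$ to $u$, and so $x_v(u)=x_u(u)=\delta(\gamma)u$. Hence $\delta(\gamma)\in G^{(k)}=G$, and the groups $F_y$ act as claimed. The same argument shows that two choices of charts give maps $\phi$ differing by an element of $G$.

The kernel of $\delta$ lies in every vertex group and forms a null family. The covolume is given by Serre's formula.

Finally, let $\Gamma\leq G$ be discrete. Its quotient graph of groups, with the actions of the groups $\Gamma_v$ on the balls $B(v)$, is an orbigraph from which the construction recovers $\Gamma$. A null family in it defines a normal subgroup of $\Gamma$ that fixes a vertex in every orbit, and is therefore trivial.
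\end{proof}

For a finite group $K$, the orbigraph $K\times\Y$ is obtained by multiplying every group of $\Y$ by $K$. The factor $K$ acts trivially on the balls and is glued by the identity. Its volume is $\vol(\Y)/|K|$.

\begin{definition}
An edge $\{e,e'\}$ of an orbigraph is \emph{inert} if its group acts trivially on $B(e)$. A set of inert edges is \emph{spare} if, after they are deleted, what remains is connected and has no non-trivial null family.
\end{definition}

Let $\{e,e'\}$ and $\{d,d'\}$ be inert edges whose groups are identified with the same group $K$, and suppose that $e$ and $d$ have the same type. To \emph{splice} them is to replace them by $\{e,d'\}$ and $\{d,e'\}$, glued by the identity of $K$. Any choice of the maps $\theta$ is equivariant, because the edges are inert.

\begin{lemma}\label{lem:Z}
There is a finite connected orbigraph $\Z$, with all groups trivial, that has a spare set containing two edges of each type.
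\end{lemma}
\begin{proof}
Choose $N$ so that all $Nm_a$ are positive integers, and take $Nm_a$ pieces of type $a$ with trivial group. By \eqref{eq:unimod} their ports can be glued in pairs. Let $\Z_0$ be a component of the result. It is covered by $\tree$, so it has edges of all types, has no leaves, and has fundamental group of rank at least two. Its covering graphs are again orbigraphs.

Each type $f$ is represented by a non-separating edge in some finite connected cover $\Z_f$. Indeed, if an edge separates $\Z_0$ then both sides contain cycles, and we may take a double cover that is connected over each side. Mark such an edge. As the rank is at least two, $\Z_f$ has a second edge $d_f$ such that deleting both leaves it connected.

Now take a finite connected cover of $\Z_0$ of large degree. For each $f$, splice the edges $d_f$ of two copies of $\Z_f$ with edges of this cover, using a different edge each time. The marked edges form the required set.
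\end{proof}

Fix $\Z$, and let $z$ be the number of its pieces. Let $e$ be an inert edge with group $K$ in an orbigraph. \emph{Insertion} at $e$ means splicing $e$ with an edge of $K\times\Z$ that comes from the spare set of $\Z$.

\begin{lemma}\label{lem:insert}
Insertion at any set of inert edges of a connected faithful orbigraph gives a connected faithful orbigraph. An insertion at an edge with group $K$ adds $z/|K|$ to the volume, and supplies a new inert edge with group $K$ of any prescribed type. These new edges, one for each insertion, form a spare set.
\end{lemma}
\begin{proof}
Take the new edge from the unused part of the spare set of $\Z$. When it is deleted the inserted copy remains connected, and all its isomorphisms are the identity of $K$. The edge $e$ has therefore been replaced by a path. A null family is constant on each inserted copy and restricts to a null family of the original orbigraph.
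\end{proof}

In particular, insertion can be repeated any number of times at the same place.

\begin{lemma}\label{lem:ring}
Let $\Y_1,\dots,\Y_n$ be orbigraphs, and suppose that $\Y_j$ has a spare edge with group $K_j$, all these edges having the same type. Put $K=K_1\times\dots\times K_n$. Then there is a connected faithful orbigraph of volume
\[\frac1{|K|}\sum_{j=1}^n|K_j|\vol(\Y_j)\]
that has an inert edge with group $K$.
\end{lemma}
\begin{proof}
Let $K^j$ be the product of the factors other than $K_j$. In $K^j\times\Y_j$ the given edge $\{e_j,e_j'\}$ has group $K$; name the ports so that the $e_j$ have the same type. Delete these edges, and glue $e_j$ to $e'_{j+1}$ by the identity of $K$, with indices modulo $n$. The result is connected and has the stated volume.

A null family projects to a null family of $\Y_j$ with its spare edge deleted, and this projection is trivial. So on the $j$th part the family is a constant subgroup of $K^j$. The new gluings show that this subgroup of $K$ does not depend on $j$. It therefore lies in $\bigcap_jK^j=1$.
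\end{proof}

\section{Flexible primes}\label{sec:flexible}

The operations just described give small volumes once there is an inert edge with non-trivial group. In this section we decide when a finite faithful orbigraph has such an edge.

Let $p$ be a prime. Let $\mathcal V_p$ be the finite set of $G$-orbits of pairs $(v,\sigma)$ with $\sigma\in L_v$ and $\sigma^p=1$. Let $\mathcal E_p$ be the finite set of $G$-orbits of pairs $(e,\sigma)$ with $\sigma\in L_e$ and $\sigma^p=1$. Reversing $e$ defines an involution $\beta\mapsto\bar\beta$ of $\mathcal E_p$ without fixed points. For $(v,\sigma)\in\alpha\in\mathcal V_p$ and $\beta\in\mathcal E_p$, put
\[n(\alpha,\beta)=\bigl|\{e\in E(v):\sigma e=e\text{ and }(e,\sigma|_{B(e)})\in\beta\}\bigr|.\]

\begin{definition}
The class of $(v,\sigma)$ is \emph{critical} if $\sigma\neq1$ but $\sigma$ is trivial on $B(e)$ for some $e\in E(v)$. The prime $p$ is \emph{flexible} if the equations
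\begin{equation}\label{eq:glue}
\sum_{\alpha\in\mathcal V_p}n(\alpha,\beta)\,x_\alpha=\sum_{\alpha\in\mathcal V_p}n(\alpha,\bar\beta)\,x_\alpha\qquad(\beta\in\mathcal E_p)
\end{equation}
have a non-negative real solution with $x_\alpha>0$ for some critical $\alpha$. The set of flexible primes is denoted by $\Pi(G)$.
\end{definition}

Every flexible prime divides $\ell$. So $\Pi(G)$ can be computed, by finitely many linear programs, from the restrictions of elements of $G$ to balls of radius $k$. We write $C_p$ for the cyclic group of order $p$, with a fixed generator.

\begin{proposition}\label{prop:flexible}
The following are equivalent.
\begin{enumerate}
\item The prime $p$ is flexible.
\item There is a finite connected orbigraph, with all groups $1$ or $C_p$ and all isomorphisms $\iota$ the identity, that has an inert edge with group $C_p$ and an edge with trivial group.
\item Some uniform lattice in $G$ contains an element of order $p$ that fixes $B(e)$ pointwise for some edge $e$.
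\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i). The equations have integer coefficients, so the solution may be taken to consist of integer multiples of $p$. For each $\alpha$, represented by $(v,\sigma)$, take $x_\alpha$ pieces centred at $v$ with group $C_p$, the generator acting as $\sigma$. By \eqref{eq:glue}, the ports with group $C_p$ can be glued in pairs using the identity of $C_p$.

Let $X_a$ be the number of these pieces of type $a$, and let $\Phi_f=\Phi_{\bar f}$ be the number of ports of type $f$ just glued. There remain $(i(f)X_{o(f)}-\Phi_f)/p$ ports of type $f$, all with trivial group. Choose $N$ so that every $Nm_a-X_a/p$ is a positive integer, and add that many pieces of type $a$ with trivial group. The number of unglued ports of type $f$ becomes
\[N\,i(f)\,m_{o(f)}-\Phi_f/p.\]
By \eqref{eq:unimod} this is the same for $f$ and $\bar f$, so the gluing can be completed.

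A component containing a critical piece has an inert edge with group $C_p$. If it had no edge with trivial group, then $C_p$ would fix its whole Bass--Serre tree. By Proposition~\ref{prop:develop} the group $C_p$ would then act trivially on the ball of the critical piece, which it does not. This proves (ii).

An orbigraph as in (ii) is faithful, so (iii) follows from (ii) by Proposition~\ref{prop:develop}.

Assume (iii), with lattice $\Gamma$ and element $\tau$. Let $c_\alpha(v)$ be the number of $\gamma\in\Gamma_v$ with $\gamma^p=1$ and $(v,\gamma|_{B(v)})\in\alpha$, and define $c_\beta(e)$ in the same way for edges. Put
\[x_\alpha=\sum_{v\in\Gamma\backslash V(\tree)}\frac{c_\alpha(v)}{|\Gamma_v|}.\]
This is a finite sum, and
\[\sum_\alpha n(\alpha,\beta)\,x_\alpha=\sum_{v\in\Gamma\backslash V(\tree)}\frac1{|\Gamma_v|}\sum_{e\in E(v)}c_\beta(e)=\sum_{e\in\Gamma\backslash E(\tree)}\frac{c_\beta(e)}{|\Gamma_e|}.\]
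Since $c_\beta(e)=c_{\bar\beta}(\bar e)$, the equations \eqref{eq:glue} hold.

Suppose that no pair $(v,\tau|_{B(v)})$ were critical. Whenever $\tau$ is trivial on $B(e)$, it would then be trivial on the balls about both ends of $e$, and so on $B(e')$ for each edge $e'$ meeting $e$. By induction $\tau=1$, a contradiction. Hence $x_\alpha>0$ for some critical $\alpha$.
\end{proof}

For each $p\in\Pi(G)$ we fix an orbigraph $\B_p$ as in (ii). By Lemma~\ref{lem:insert} we may assume that its two distinguished edges form a spare set and have the same type, independent of $p$.

\section{Examples}\label{sec:examples}

\subsection{Full automorphism groups}\label{ss:full}

Let $G$ be the full automorphism group of a tree without leaves, subdivided if necessary, and assume that $G$ is cocompact, unimodular and non-discrete. We claim that $2\in\Pi(G)$.

Here $k=1$, the set $\mathcal E_2$ is the set of edge types, and $L_v=\prod_f\Sym(i(f))$, where $f$ runs over the types in $E(v)$. For $i\geq2$, the number $\sqrt i$ lies strictly between the least and the greatest number of fixed points of a solution of $\sigma^2=1$ in $\Sym(i)$. So for each vertex type $a$, with representative $v$, there is a probability measure $\nu_a$ of full support on $\{\sigma\in L_v:\sigma^2=1\}$ for which the expected number of fixed edges of each type $f$ is $\sqrt{i(f)}$.

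Put $x_\alpha=\sqrt{m_a}\,\nu_a(\alpha)$ for the classes $\alpha$ of vertex type $a$. The left side of \eqref{eq:glue} is then $\sqrt{i(f)m_{o(f)}}$, so the equations follow from \eqref{eq:unimod}, and every $x_\alpha$ is positive. As $G$ is not discrete, some non-trivial element of some $L_v$ fixes an edge. Then so does some transposition in $L_v$, and its class is critical.

\subsection{Burger--Mozes groups}\label{ss:BM}

Suppose that $k=1$ and that $G\backslash\tree$ is a tree. Then $p$ is flexible if and only if some $L_v$ has an element of order $p$ that fixes an edge. In particular, $\Pi(G)\ne\emptyset$ whenever $G$ is not discrete.

Necessity is clear. For sufficiency, give weight $1$ to the class of such an element, weight $0$ to the other non-trivial classes, and an unknown weight $u_a$ to the trivial class of type $a$. Each edge-pair of $G\backslash\tree$ then prescribes the value of $i(f)u_{o(f)}-i(\bar f)u_{t(f)}$. On a tree these equations have a real solution, and adding a large multiple of $(m_a)$ makes it positive.

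This applies to groups with Property $P$ that are generated by vertex stabilisers. It also applies to every universal group $U(F)$ of \cite{BM}, because $U(F)$ is vertex-transitive and inverts every edge, so that the quotient of the subdivided tree is a star.

\subsection{Closures of locally torsion-free groups}\label{ss:padic}

Let $H\leq\Aut(\tree)$ be closed, cocompact, unimodular and without inversions. Each $H^{(k)}$ has the same types and the same numbers $i(f)$ as $H$, and so satisfies \eqref{H}. Suppose that $H$ has a torsion-free open subgroup, as does $PSL_2(\mathbb Q_p)$. We claim that, for large $k$, all lattices in $H^{(k)}$ are uniform and $\Pi(H^{(k)})=\emptyset$.

Choose $r$ such that the pointwise stabiliser in $H$ of every ball of radius $r$ is torsion-free. By Proposition~\ref{prop:flexible} it suffices to prove the same for $H^{(k)}$ when $k$ is large. If this fails, then for infinitely many $k$ there are an element $\tau_k\in H^{(k)}$ of prime order and a vertex $v_k$ such that $\tau_k$ is trivial on $B(v_k,r)$ but not on $B(v_k,r+1)$. The orders are bounded by the largest valency. After conjugating and passing to a subsequence, we may assume that the order and $v_k$ are constant and that $\tau_k$ converges. The limit is an element of prime order in $\bigcap_kH^{(k)}=H$ that fixes a ball of radius $r$. This is a contradiction.

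\section{Uniform lattices}\label{sec:uniform}

\begin{theorem}\label{thm:uniform}
Let $G$ satisfy \eqref{H}. Let $R$ be the set of positive elements of the ring $\ZZ[1/p:p\in\Pi(G)]$, and let $\mathcal U$ be the set of covolumes of uniform lattices in $G$.
\begin{enumerate}
\item We have $zR\subseteq\mathcal U\subseteq\ell^{-1}R$.
\item If $\Pi(G)\neq\emptyset$, then $G$ contains a tower of uniform lattices.
\item If $\Pi(G)=\emptyset$, then no non-trivial element of a uniform lattice fixes any $B(e)$ pointwise. Moreover, for each $t$ there are only finitely many conjugacy classes of uniform lattices of covolume at most $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\Gamma$ be a uniform lattice. By Proposition~\ref{prop:flexible}, every prime dividing the order of the kernel of $\Gamma_v\to L_v$ is flexible. Hence $\ell/|\Gamma_v|\in R$ for all $v$, which gives the second inclusion.

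Let $r\in R$. If $\Pi(G)=\emptyset$ then $r$ is an integer, and $r-1$ insertions in $\Z$ give volume $zr$. Otherwise put
\[q=\prod_{p\in\Pi(G)}p,\qquad b=\sum_{p\in\Pi(G)}p\vol(\B_p)\in\ZZ.\]
Apply Lemma~\ref{lem:ring} to $zj$ copies of each $\B_p$. This gives a finite connected faithful orbigraph of volume $zjb/q^{zj}$, with an inert edge whose group has order $q^{zj}$. For large $j$ the number $c=rq^{zj}-jb$ is a positive integer. After $c$ insertions at this edge the volume is $zr$.

(ii) Let $p$ be flexible, and let $e$ and $d$ be the distinguished edges of $\B_p$, with groups $C_p$ and $1$. Let $D_n\leq C_p^{\ZZ}$ be the group of $n$-periodic sequences. Form an orbigraph $\B^{(n)}$ by replacing each group $F_y\leq C_p$ of $\B_p$ with
\[\{(c_j)\in D_n:c_0\in F_y\},\]
acting through $c_0$. Use the identity isomorphism at every edge except $e$. The edge $e$ is inert with group $D_n$, and there we use the shift.

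Since $e$ does not separate, a null family is a single shift-invariant subgroup of $D_n$. It lies in the group of $d$, where $c_0$ is trivial, and so it is trivial. Thus $\B^{(n)}$ defines a uniform lattice $\Gamma_n$ of covolume $p^{1-n}\vol(\B_p)$.

The groups of $\B^{(n)}$ are subgroups of those of $\B^{(2n)}$, with the same ports and compatible gluings. The inclusions induce an equivariant, locally bijective map of Bass--Serre trees, which is therefore an isomorphism. It identifies the trees $P_s$ in the proof of Proposition~\ref{prop:develop}, so charts chosen for $\B^{(2n)}$ also serve for $\B^{(n)}$. Hence $\Gamma_n$ lies in a conjugate of $\Gamma_{2n}$. Suitable conjugates of $\Gamma_1,\Gamma_2,\Gamma_4,\dots$ form a tower.

(iii) The first assertion follows from Proposition~\ref{prop:flexible}. It shows that each $\Gamma_v$ embeds in $L_v$, so the orbigraph of a uniform lattice of covolume at most $t$ has at most $t\ell$ pieces. We may translate each piece so that its centre lies in a fixed finite set of vertices, and identify its group with a subgroup of $L_v$. Only finitely many orbigraphs remain, and each determines one conjugacy class.
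\end{proof}

\begin{corollary}
For $G$ satisfying \eqref{H}, the following are equivalent.
\begin{enumerate}
\item There is a flexible prime.
\item There is a tower of uniform lattices.
\item The covolumes of uniform lattices are dense in $(0,\infty)$.
\item There are infinitely many conjugacy classes of uniform lattices of covolume below some bound.
\item Every neighbourhood of the identity contains a non-trivial element of a uniform lattice.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:uniform}, all five statements fail if $\Pi(G)=\emptyset$, and the first four hold otherwise. The last follows from the third, because a lattice that meets a compact open subgroup $V$ trivially has covolume at least $\mu(V)$.
\end{proof}

\section{Constructing non-uniform lattices}\label{sec:nonuniform}

\begin{lemma}\label{lem:all}
Suppose that some connected faithful orbigraph of finite volume has inert edges whose groups have unbounded order. Then every $t>0$ is the covolume of a non-uniform lattice in $G$.
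\end{lemma}
\begin{proof}
After one insertion we have such an orbigraph $\Y$ with a spare edge whose group $K$ is non-trivial. Lemma~\ref{lem:ring}, applied to $n$ copies of $\Y$, gives volume $t_0=n|K|^{1-n}\vol(\Y)$. Choose $n$ so that $t_0<t$.

The other inert edges stay inert in that construction. So the new orbigraph has distinct inert edges $e_1,e_2,\dots$ whose groups have orders $N_j\to\infty$. The greedy algorithm gives integers $c_j\geq0$ with $t-t_0=\sum_jc_jz/N_j$. Make $c_j$ insertions at $e_j$ for every $j$. As in Lemma~\ref{lem:insert}, the result is connected and faithful. It is infinite and has volume $t$.
\end{proof}

\begin{theorem}\label{thm:nonuniform}
Let $G$ satisfy \eqref{H}, and assume one of the following:
\begin{enumerate}
\item $\Pi(G)\neq\emptyset$;
\item $G$ contains a residually finite non-uniform lattice; or
\item $k=1$ and $G$ contains a non-uniform lattice.
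\end{enumerate}
Then every positive real number is the covolume of a non-uniform lattice in $G$.
\end{theorem}
\begin{proof}
In case (iii) every edge is inert, and the edge stabilisers of a non-uniform lattice have unbounded order. So Lemma~\ref{lem:all} applies to the orbigraph of that lattice.

In the other two cases we first find a connected orbigraph $\Y$ of finite volume that has an inert edge $e$ with group $C_p$, for some $p$, and an edge $d$ with trivial group. In case (i) take $\B_p$.

In case (ii) let $\Gamma$ be the lattice. Its stabilisers have unbounded order, so it contains an element $\tau$ of prime order that fixes some $B(e)$ pointwise. Let $d$ be an edge moved by $\tau$. Choose a normal subgroup $\Lambda$ of finite index such that $\Gamma\to\Gamma/\Lambda$ is injective on $\Gamma_e\cup\Gamma_d$. In the lattice $\Lambda\langle\tau\rangle$ the stabiliser of $e$ is $\langle\tau\rangle$ and that of $d$ is trivial. Let $\Y$ be its orbigraph.

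By Lemma~\ref{lem:insert} we may assume that $e$ and $d$ have the same type and form a spare set. For each $j\geq0$, splice the edge $e$ of $C_p^{\,j}\times\Y$ with the edge $d$ of $C_p^{\,j+1}\times\Y$. Both are inert, with group $C_p^{\,j+1}$. The resulting orbigraph is connected, and it is faithful because the edge $d$ of the first copy still has trivial group. Its volume is $\sum_{j\geq0}p^{-j}\vol(\Y)<\infty$. Now apply Lemma~\ref{lem:all}.
\end{proof}

Together with Section~\ref{ss:full}, this gives the theorem of \cite{Carbone}. By Section~\ref{ss:BM}, every non-discrete group $U(F)$ has towers and has non-uniform lattices of all covolumes. Case (ii) applies to every $k$-closure of $PSL_2(\FF_q((t)))$, which contains the residually finite non-uniform lattice $PSL_2(\FF_q[t^{-1}])$ \cite[\S II.1.6]{Serre}. In contrast, by Section~\ref{ss:padic} the $k$-closures of $PSL_2(\mathbb Q_p)$ have no non-uniform lattices when $k$ is large.

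The proof of Proposition~\ref{prop:flexible} does not produce a flexible prime from a non-uniform lattice, because the sums defining $x_\alpha$ may diverge. The next theorem shows that this obstacle is real.

\begin{theorem}\label{thm:three}
Let $G$ satisfy \eqref{H} with $k=1$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] Every lattice is uniform, and the covolumes lie in $\ell^{-1}\ZZ$.
\item[(b)] The uniform covolumes lie in $\ell^{-1}\ZZ$, and every positive real number is a non-uniform covolume.
\item[(c)] The uniform covolumes are dense in $(0,\infty)$, and every positive real number is a non-uniform covolume.
\end{enumerate}
Each case occurs for some non-discrete group.
\end{theorem}
\begin{proof}
The trichotomy follows from Theorems~\ref{thm:uniform} and~\ref{thm:nonuniform}. Case (c) occurs in Section~\ref{ss:full}, and cases (a) and (b) occur in Examples~\ref{eg:a} and~\ref{eg:b} below.
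\end{proof}

Both examples come from one construction. Let $L=(\ZZ/p^d\ZZ)^d$, and let $E\cong\FF_p^d$ be its subgroup of elements of order dividing $p$. For each non-zero subspace $K\leq E$, choose a subgroup $H(K)\leq L$ of order $p^d$ with $H(K)\cap E=K$. To do so, replace one vector in a basis of $K$ by a suitable root of it. Every $H(K)$ has index $M=p^{d^2-d}$.

Let $(K_j,K'_j)$ be finitely many pairs of non-zero subspaces of $E$, such that all the subspaces listed have zero intersection. Then $L$ acts faithfully on
\[\Omega=\bigsqcup_j\bigl(L/H(K_j)\sqcup L/H(K'_j)\bigr).\]
Let $\tree$ be the regular tree of valency $|\Omega|$. Label each $E(v)$ bijectively by $\Omega$, in such a way that reversal of edges exchanges the two orbits with index $j$, for every $j$. Let $G$ consist of the automorphisms that induce an element of $L$ on the labels at every vertex.

This is a universal group in the sense of \cite{RS} and \cite[\S3]{Shepherd}. It is vertex-transitive with $L_v=L$, it equals its $1$-closure, and it has no inversions. Its edge types are the orbits of $L$ on $\Omega$. These all have size $M$, so $G$ is unimodular by \eqref{eq:unimod}. Some non-trivial element of $L$ fixes a point of $\Omega$, so by independence some non-trivial element of $G$ fixes a half-tree. Hence $G$ is not discrete.

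\begin{example}\label{eg:a}
Take $d=2$ and the pairs $(E,l_1)$ and $(E,l_2)$, where $l_1$ and $l_2$ are distinct lines. Call an edge \emph{positive} if its label lies in one of the two copies of $L/H(E)$. Every vertex is the origin of $2M$ positive edges and the terminus of $2M$ positive edges.

Let $\Gamma$ be a lattice, and let $W_v$ be the subgroup generated by the elements of order $p$ in $\Gamma_v$. Such elements act on the labels at $v$ through $E$, so they fix all positive edges leaving $v$. Hence $W_{o(e)}\leq W_{t(e)}$ for every positive edge $e$. Summing over the $\Gamma$-orbits of positive edges gives
\[\sum_e\frac1{|\Gamma_e|\,|W_{o(e)}|}=2M\sum_{v\in\Gamma\backslash V(\tree)}\frac1{|\Gamma_v|\,|W_v|}=\sum_e\frac1{|\Gamma_e|\,|W_{t(e)}|}<\infty.\]
So all the inclusions are equalities. The group $W_v$ therefore fixes every vertex and is trivial. Since $G_v$ is a pro-$p$ group, $\Gamma_v$ is trivial too. Thus every lattice acts freely and is uniform, and $G$ is in case (a).
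\end{example}

\begin{example}\label{eg:b}
Take $p=d=5$, and write $E=A\oplus B$ with $\dim A=3$ and $\dim B=2$. Let $b_1,\dots,b_6$ be the lines of $B$. Choose twelve distinct lines $a_{i,s}$ of $A$, where $1\leq i\leq6$ and $s\in\{1,2\}$. We use the thirteen pairs
\[(A,B)\qquad\text{and}\qquad(b_i,a_{i,s}).\]

\emph{There is no flexible prime.} Only the prime $5$ needs to be considered, and $\mathcal V_5$ may be identified with $E$. An element $\sigma\in E$ fixes all of $L/H(K)$ if $\sigma\in K$, and none of it otherwise. So the critical classes are the non-zero elements of $A\cup B$. Write $x(K)=\sum_{0\neq\sigma\in K}x_\sigma$. The equations \eqref{eq:glue} say that $x(A)=x(B)$ and $x(b_i)=x(a_{i,s})$. A non-negative solution therefore satisfies
\[x(B)=x(A)\geq\sum_{i,s}x(a_{i,s})=2\sum_ix(b_i)=2x(B).\]
Hence $x(A)=x(B)=0$, and $\Pi(G)=\emptyset$.

\emph{There is a non-uniform lattice.} Let $S$ range over $A$, the lines $a_{i,s}$ and the lines $b_i$. For each $n\geq0$ we shall take $5^n|S|\,w_{S,n}$ pieces with group $S\times\FF_5^n$, acting through $S\leq L$. These pieces have total volume $w_{S,n}$. Put $W_S(t)=\sum_nw_{S,n}t^n$.

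Each such piece has $M|S\cap K|/|S|$ ports in the orbit $L/H(K)$, and their group is $(S\cap K)\times\FF_5^n$. So the total number of ports in this orbit whose group has rank $r$ is $5^rM$ times the coefficient of $t^r$ in $\sum_St^{\dim(S\cap K)}W_S(t)$. All port groups are elementary abelian and $k=1$, so two ports of opposite types can be glued whenever their groups have the same rank. The pieces therefore form an orbigraph provided that
\[\sum_S\bigl(t^{\dim(S\cap K)}-t^{\dim(S\cap K')}\bigr)W_S(t)=0\]
for each of the thirteen pairs $(K,K')$.

Take $W_A=X$, every $W_{a_{i,s}}=Y$ and every $W_{b_i}=X+Y$. The equation for $(b_i,a_{i,s})$ is $(1-t)X+(1-t)Y+(t-1)(X+Y)=0$, which holds. The equation for $(A,B)$ is
\[(t^3-1)X+12(t-1)Y+6(1-t)(X+Y)=0,\]
or equivalently $6Y=(5-t-t^2)X$. It is solved by
\[X=6\sum_{n\geq0}\Bigl(\frac45\Bigr)^nt^n,\qquad Y=5+3t+\frac{35}{16}\sum_{n\geq2}\Bigl(\frac45\Bigr)^nt^n.\]
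All the numbers $5^nw_{S,n}$ are positive integers, and both series converge at $t=1$. We thus obtain an orbigraph of finite volume.

Apply Proposition~\ref{prop:develop} to a component containing a piece with $S=b_1$. This gives a lattice in $G$ containing an element of order $5$ that fixes an edge. Since $\Pi(G)=\emptyset$, Theorem~\ref{thm:uniform}(iii) shows that the lattice is not uniform. So $G$ is in case (b).
\end{example}

In Example~\ref{eg:b} every uniform lattice meets the open subgroups $G_e$ trivially. It follows that no non-uniform lattice in this group is a Chabauty limit of uniform ones.

Two questions about groups with no flexible prime are left open. The first is whether a finite test separates cases (a) and (b) of Theorem~\ref{thm:three}. The second is whether that trichotomy holds for $k\geq2$. By Theorem~\ref{thm:nonuniform}, it could fail only for a group that has non-uniform lattices, none of them residually finite.

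\end{document}
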